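\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Main characters and freeness]{Main characters and freeness for duals of free powers of cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banica and Skalski obtained by diagram methods a compound free Poisson formula for the main character of the quantum isometry group $G^+(\widehat{\mathbb Z_s^{*n}})$, $s\geq5$. We give a short proof of a different kind: the character has the same moments as the product of two explicit $n\times n$ matrices, and these matrices are free. This determines its law for all $n\geq2$. For $n\geq4$ we recover their formula. For $n=2,3$, which the original statement includes, we show that their formula is false.
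\end{abstract}

\maketitle

\section*{Introduction}

Among the compact quantum groups of Woronowicz \cite{wo1}, many arise as symmetry groups, beginning with Wang's quantum permutation group $S_n^+$ \cite{wan}. Goswami \cite{gos}, and then Bhowmick and Goswami \cite{bgo}, attached such groups to spectral triples. For the triple given by the word length on a discrete group $\Gamma$, the resulting quantum isometry group $G^+(\widehat\Gamma)$ was studied by Bhowmick and Skalski \cite{bhs}.

Banica and Skalski \cite{bsk} considered the case $\Gamma=\mathbb Z_s^{*n}$. Their main theorem states that for $s\geq5$ and $n\geq2$ the main character $\chi$ satisfies $law(\chi/2)=\pi_{\underline\varepsilon/2}$. Here $\underline\varepsilon$ is the law of the real part of a uniform $s$-th root of unity, and $\pi_\rho$ is the compound free Poisson law attached to a positive measure $\rho$. Their proof identifies the tensor category of $G^+(\widehat\Gamma)$ with a category of bicolored noncrossing partitions, and counts the partitions.

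A second route has opened since. Mandal \cite{man} recognized this quantum group as a free wreath product in the sense of Bichon \cite{bic}. Banica and Bichon \cite{bbi} had conjectured that free wreath products correspond to the free multiplicative convolution $\boxtimes$ of characters. Lemeux and Tarrago \cite{lta} proved this for products with $S_n^+$, $n\geq4$, by computing the intertwiners, and Tarrago and Wahl \cite{twa} proved it for transitive quantum permutation groups, by means of planar algebras. So this route also goes through the computation of a tensor category.

In this paper we compute the law directly from the Haar state. Let $\eta_n$ be the law of the main character of $S_n^+$, and set
$$\mu=\frac12\,\delta_0+\frac1{2s}\sum_{\zeta^s=1}\delta_{\zeta+\bar\zeta}.$$

\medskip

\noindent{\bf Theorem.} {\em For $s\geq5$ and $n\geq2$, the main character of $G^+(\widehat{\mathbb Z_s^{*n}})$ has law $\mu\boxtimes\eta_n$. For $n\geq4$ this gives $law(\chi/2)=\pi_{\underline\varepsilon/2}$. For $n=2,3$ the latter equality is false.}

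\medskip

Thus we prove the theorem of \cite{bsk} in every case where it is true, and correct it in the other two. For example, at $s=5$, $n=2$ the sixth moment of $\chi$ is $31$, where \cite{bsk} predicts $33$.

The idea is to write $\chi=\xi^*X\xi$, with $X$ a diagonal matrix and $\xi$ the column formed by the diagonal entries of the magic unitary of $S_n^+$. Then $\chi$ has the moments of $X\cdot\xi\xi^*$. In a suitable corner of the matrix algebra, $X$ and $\xi\xi^*$ are free, with laws $\mu$ and $\eta_n$. We have not found this observation in the literature. It replaces the Tannakian duality, the generation of the diagram category, the linear independence of the diagrams, and their enumeration.

The freeness comes from a special case of the formula of Fima and Troupel for the Haar state of a free wreath product \cite{ft1}, \cite{ft2}. We prove that case in full, following their idea of constructing a representation from the universal property and then using invariance. The only representation-theoretic input left is the classical value of $\eta_n$, which is needed only after the formula $\mu\boxtimes\eta_n$ has been established.

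Section 1 lists the standard facts that we use. In section 2 we present the quantum group by projections, in 3 we prove the freeness statement, and in 4 we compute the law. Section 5 deals with $n=2,3$, and section 6 contains some final comments.

\section{Quantum isometries}

We fix $5\leq s<\infty$ and $n\geq2$. Let $\Gamma=\mathbb Z_s^{*n}$, with standard generators $g_1,\ldots,g_n$, and with the word length coming from $S=\{g_1^{\pm1},\ldots,g_n^{\pm1}\}$. Let $tr$ be the standard trace of $C^*(\Gamma)$. We use the following description of the quantum isometry group \cite{bhs}, which is also the starting point of \cite{bsk}.

\begin{definition}
An action $\alpha:C^*(\Gamma)\to C^*(\Gamma)\otimes C(K)$ of a compact quantum group $K$ is isometric if it preserves $tr$ and, for each $r$, the span of the elements of length $r$. The universal $K$ acting isometrically is denoted $G=G^+(\widehat\Gamma)$.
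\end{definition}

An isometric action restricts to a unitary corepresentation $u$ on $span(S)$, given by $\alpha(x)=\sum_{y\in S}y\otimes u_{yx}$. For $K=G$, the main character is $\chi=\sum_{x\in S}u_{xx}$. Its law is taken with respect to the Haar state.

Here are the four results that we quote. We write $m_r,\kappa_r$ for moments and free cumulants, and $m_\pi,\kappa_\pi$ for their products over the blocks of a noncrossing partition $\pi$.

\medskip

\noindent{\bf (A) Haar states} \cite{wo1}, \cite{wo2}. Let a $C^*$-algebra be generated by the entries of a matrix $u$, with $u,\bar u$ unitary, and let it carry a morphism $\Delta$ such that $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$. Then it defines a compact quantum group. There is a unique state $h$ with
$$(h\otimes id)\Delta=(id\otimes h)\Delta=h(\cdot)1.$$
This state is a trace, and is faithful on the $*$-algebra generated by the $u_{ij}$.

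\medskip

\noindent{\bf (B) Quantum permutations} \cite{wan}, \cite{ban}, see \cite[Theorem 2.2]{bbi}. The algebra $C(S_n^+)$ is universally generated by the entries of a magic unitary $(q_{ij})$, that is, an $n\times n$ matrix of projections whose rows and columns sum to $1$. The law $\eta_n$ of $\sum_iq_{ii}$ is
$$\eta_2=\tfrac12(\delta_0+\delta_2),\qquad\eta_3=\tfrac16(2\delta_0+3\delta_1+\delta_3),\qquad\eta_n=\pi_1\quad(n\geq4),$$
where $\pi_1$ is the free Poisson law, whose free cumulants all equal $1$.

\medskip

\noindent{\bf (C) Amalgamated free products} \cite{voi}, \cite{pop}. Let $N_1,N_2$ be von Neumann algebras with faithful normal finite traces, agreeing on a common von Neumann subalgebra $D$. They have unital trace-preserving embeddings, agreeing on $D$, into a third such algebra $N_1*_DN_2$. Its trace vanishes on every alternating product of elements of $N_1$ and $N_2$ orthogonal to $D$.

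\medskip

\noindent{\bf (D) Free cumulants} \cite[Lecture 12 and Theorem 14.4]{nsp}. The compound free Poisson law $\pi_\rho$ is characterized by $\kappa_r(\pi_\rho)=\int x^r\,d\rho(x)$, $r\geq1$. If $X,Y$ are free with respect to a trace $\tau$, then
\begin{equation}\label{product}
\tau((XY)^r)=\sum_{\pi\in NC(r)}\kappa_\pi(X)\,m_{Kr(\pi)}(Y)=\sum_{\pi\in NC(r)}\kappa_\pi(Y)\,m_{Kr(\pi)}(X),
\end{equation}
where the Kreweras complement $Kr$ is a bijection of $NC(r)$. When $X=X^*$ and $Y\geq0$, these are the moments of the measure $law(X)\boxtimes law(Y)$.

\section{Free products}

In this section we show that a quantum isometry permutes the $n$ free factors, and moves each of them by a dihedral symmetry. This is the description $G=H\wr_*S_n^+$ of \cite{man}, which we prove directly in the form that we need.

Let $g$ be the generator of $\mathbb Z_s$, and let $\iota_i:C^*(\mathbb Z_s)\to C^*(\Gamma)$ be given by $g\mapsto g_i$. Let $H$ be the dihedral group formed by the $2s$ automorphisms $g\mapsto\zeta g^{\pm1}$ of $C^*(\mathbb Z_s)$, where $\zeta^s=1$. We denote by $v$ its unitary representation on $span(g,g^{-1})$, and by $t$ the character of $v$. Thus $t=\zeta+\bar\zeta$ on $g\mapsto\zeta g$, and $t=0$ on $g\mapsto\zeta g^{-1}$. So the law of $t$ under the uniform measure on $H$ is $\mu$.

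\begin{definition}
A magic family consists of projections $p_{ij}^\gamma$, with $1\leq i,j\leq n$ and $\gamma\in H$, satisfying the row and column conditions
$$\sum_{j,\gamma}p_{ij}^\gamma=1\quad\forall\,i,\qquad\qquad\sum_{i,\gamma}p_{ij}^\gamma=1\quad\forall\,j.$$
We let $A$ be the universal $C^*$-algebra generated by a magic family.
\end{definition}

Projections which sum to $1$ are pairwise orthogonal, so this holds in each row and in each column.

\begin{lemma}\label{form}
For any isometric action of $K$ there is a magic family in $C(K)$ with
\begin{equation}\label{action}
\alpha(\iota_j(f))=\sum_{i,\gamma}\iota_i(\gamma(f))\otimes p_{ij}^\gamma,\qquad f\in C^*(\mathbb Z_s).
\end{equation}
\end{lemma}

\begin{proof}
Fix $j$, and write $\alpha(g_j)=\sum_{y\in S}y\otimes a_y$. Set $P_y=a_ya_y^*$ and $P_y'=a_y^*a_y$. Since $s\nmid4$, the elements $yz^{-1}$ with $y\neq z$ in $S$ are distinct and different from $1$. So the unitarity of $\alpha(g_j)$ gives
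$$a_ya_z^*=a_y^*a_z=0\quad(y\neq z),\qquad\sum_yP_y=\sum_yP'_y=1.$$
It follows that $P_ya_z=a_zP_y'=\delta_{yz}a_y$, and that the $P_y$ are projections.

As $tr(g_j^2)=0$, we have $\sum_ya_ya_{y^{-1}}=0$. Multiplying on the left by $P_y$ gives $a_ya_{y^{-1}}=0$. Hence in the expansion of $\alpha(g_j)^s=1$ we may discard the words having two adjacent inverse letters. A remaining word is a product of runs $y^m$, with consecutive runs in different free factors. If there are several runs, each has $0<m<s$, and the word is nontrivial in $\Gamma$. The coefficient of $1\in\Gamma$ therefore reads $\sum_ya_y^s=1$. Multiplying by $P_y$ on the left, or by $P_y'$ on the right, we get
$$a_y^s=P_y=P'_y.$$

So $a_y$ is a unitary of the corner $P_yC(K)P_y$, with spectrum in the $s$-th roots of unity. For $y=g_i^{\pm1}$ and $\gamma(g)=\zeta g^{\pm1}$, let $p_{ij}^\gamma\leq P_y$ be its spectral projection at $\zeta$. The column conditions hold by construction. Formula \eqref{action} holds for $f=g$, hence for all $f$, both sides being morphisms.

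By \eqref{action}, the matrix $u$ consists of the $2\times2$ blocks
\begin{equation}\label{blocks}
u^{ij}=\sum_\gamma v(\gamma)\otimes p_{ij}^\gamma.
\end{equation}
We have $u^{ij}(u^{ij})^*=1\otimes\sum_\gamma p_{ij}^\gamma$, so $uu^*=1$ gives the row conditions.
\end{proof}

\begin{theorem}\label{presentation}
We have $C(G)=A$, with comultiplication and main character given by
$$\Delta(p_{ij}^\gamma)=\sum_{k,\beta}p_{ik}^\beta\otimes p_{kj}^{\beta^{-1}\gamma},\qquad\qquad\chi=\sum_{i,\gamma}t(\gamma)p_{ii}^\gamma.$$
\end{theorem}

\begin{proof}
The elements on the right in the first formula form a magic family, so $\Delta$ is well defined on $A$. Define $u$ by \eqref{blocks}. The row and column conditions make $u$ and $\bar u$ unitary, and $u$ is a corepresentation because $v$ is a representation. Its entries generate $A$, since each $p_{ij}^\gamma$ is a spectral projection of one of them. So (A) applies.

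By the column conditions, \eqref{action} defines a morphism on each free factor, hence on $C^*(\Gamma)$. This is an action, because it is given on the generators by the unitary corepresentation $u$. It sends a reduced word $g_{j_1}^{m_1}\cdots g_{j_r}^{m_r}$, with $j_k\neq j_{k+1}$, to a linear combination of terms
$$g_{i_1}^{\pm m_1}\cdots g_{i_r}^{\pm m_r}\otimes p_{i_1j_1}^{\gamma_1}\cdots p_{i_rj_r}^{\gamma_r}.$$
The terms with some $i_k=i_{k+1}$ vanish, by orthogonality in the rows. In the others the length is unchanged. So the action preserves the length, and hence also $tr$.

For any isometric action of $K$, Lemma \ref{form} provides a morphism $A\to C(K)$ sending $u$ to the matrix of that action. Since the entries of $u$ generate $A$, this morphism is unique, and intertwines the comultiplications and the actions. Thus $A=C(G)$, and the formula for $\chi$ follows from \eqref{blocks}.
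\end{proof}

From now on $h$ is the Haar state of $A$, and we set
$$q_{ij}=\sum_\gamma p_{ij}^\gamma,\qquad\qquad c=\sum_iq_{ii}.$$

\begin{lemma}\label{symmetry}
The $q_{ij}$ generate a copy of $C(S_n^+)$, on which $h$ is the Haar state. Also, for all $i,j,\gamma$ and $r\geq1$ we have
$$h(p_{ij}^\gamma)=\frac1{2sn},\qquad\qquad h(q_{ii}c^{r-1})=\frac{h(c^r)}n.$$
\end{lemma}

\begin{proof}
The matrix $(q_{ij})$ is a magic unitary, and $\Delta(q_{ij})=\sum_kq_{ik}\otimes q_{kj}$. The resulting morphism $C(S_n^+)\to A$ is injective, since $p_{ij}^\gamma\mapsto\delta_{\gamma1}q_{ij}$ defines a left inverse. The restriction of $h$ is invariant, so it is the Haar state.

Each $(\sigma,\beta)\in S_n\times H$ gives a character $\phi(p_{ij}^\gamma)=\delta_{i\sigma(j)}\delta_{\gamma\beta}$ of $A$, and the maps $(\phi\otimes id)\Delta$ and $(id\otimes\phi)\Delta$ preserve $h$. Hence $h$ is invariant under all the automorphisms $p_{ij}^\gamma\mapsto p_{\sigma(i)\sigma'(j)}^{\beta\gamma}$. This gives the first formula. Those with $\sigma=\sigma'$ fix $c$ and permute the $q_{ii}$ transitively, which gives the second.
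\end{proof}

\section{Amalgamated freeness}

Let $\mathcal A$ and $\mathcal B$ be the $*$-algebras generated by the $p_{ij}^\gamma$ and by the $q_{ij}$. We work in $M_n(\mathcal A)=M_n(\mathbb C)\otimes\mathcal A$, with matrix units $E_{ij}$, and with the unnormalized trace $\tau=Tr\otimes h$. Set $d_{ij}=E_{ii}\otimes q_{ij}$, and consider the unital $*$-subalgebras
$$R_1=M_n(\mathcal B),\qquad R_2=span(E_{ii}\otimes p_{ij}^\gamma),\qquad D=span(d_{ij})\subset R_1\cap R_2.$$
The last two are finite-dimensional, each being spanned by a partition of unity. Let
$$R_k^\circ=\{a\in R_k\mid\tau(ad_{ij})=0\ \ \forall\,i,j\},$$
and let $J$ be the span of the nonempty products whose factors come alternately from $R_1^\circ$ and $R_2^\circ$.

The next statement is a matrix form of a special case of \cite[Theorem 3.2]{ft1}. Passing to matrices, so as to have a single amalgamated free product, is a familiar device; compare \cite{ued}.

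\begin{theorem}\label{amalgam}
The trace $\tau$ vanishes on $J$.
\end{theorem}

\begin{proof}
{\bf Step 1.} {\em There is a linear form $\varphi$ on $M_n(\mathcal A)$ which vanishes on $J$, and equals $Tr$ on $M_n(\mathbb C)$.}

By Lemma \ref{symmetry} we have $R_1\subset M_n(L^\infty(S_n^+))$. Use (C) to form $N=M_n(L^\infty(S_n^+))*_DR_2$, with trace $\tau_N$. Since $N$ contains the matrix units $E_{ij}$, we have $N=M_n(N_0)$, where $N_0\supset\mathcal B$ is their commutant in $N$.

For fixed $i,j$, the images in $N$ of the projections $E_{ii}\otimes p_{ij}^\gamma\in R_2$ sum to $d_{ij}=E_{ii}\otimes q_{ij}$. They are therefore of the form $E_{ii}\otimes\tilde p_{ij}^\gamma$, with projections $\tilde p_{ij}^\gamma\in N_0$ such that $\sum_\gamma\tilde p_{ij}^\gamma=q_{ij}$. Thus $(\tilde p_{ij}^\gamma)$ is a magic family, and defines a morphism $\lambda:A\to N_0$. On both $R_1$ and $R_2$, the map $id\otimes\lambda$ is the canonical embedding into $N$. So we can take $\varphi=\tau_N\circ(id\otimes\lambda)$.

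\smallskip

{\bf Step 2.} {\em The morphism $\Phi=id\otimes\Delta:M_n(\mathcal A)\to M_n(\mathcal A)\otimes\mathcal A$ maps $J$ into $J\otimes\mathcal A$.}

It is enough to prove that $\Phi(R_k^\circ)\subset R_k^\circ\otimes\mathcal A$. The formula for $\Delta$ shows that $\Phi(R_k)\subset R_k\otimes\mathcal A$. It also gives $\Phi(d_{ij})=\sum_ld_{il}\otimes q_{lj}$, and so, $(q_{ij})$ being magic,
$$d_{il}\otimes1=\sum_j\Phi(d_{ij})(1\otimes q_{lj}).$$
The invariance of $h$ gives $(\tau\otimes id)\Phi=\tau(\cdot)1$. Hence for $a\in R_k^\circ$ we have
$$(\tau\otimes id)\big(\Phi(a)(d_{il}\otimes1)\big)=\sum_j(\tau\otimes id)\big(\Phi(ad_{ij})\big)q_{lj}=\sum_j\tau(ad_{ij})q_{lj}=0.$$
Since $i,l$ are arbitrary, this says that $\Phi(a)\in R_k^\circ\otimes\mathcal A$.

\smallskip

{\bf Step 3.} Let $w\in J$, and apply $h$ to the last leg of $\Phi(w)$. By Step 2 the result $w_0$ lies in $J$. By the invariance of $h$ it is the scalar matrix $(h(w_{ij}))$. Therefore $\tau(w)=Tr(w_0)=\varphi(w_0)=0$.
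\end{proof}

\section{Spectral measures}

Consider the column $\xi=(q_{11},\ldots,q_{nn})^t$, and the matrices
$$Q=\sum_id_{ii}\in D,\qquad X=\sum_{i,\gamma}t(\gamma)\,E_{ii}\otimes p_{ii}^\gamma\in R_2,\qquad Y=\xi\xi^*\in R_1.$$
We have $\xi^*\xi=c$ and $\xi^*X\xi=\chi$. Both $X$ and $Y$ lie in the corner $QM_n(\mathcal A)Q$. Since $\tau(Q)=\sum_ih(q_{ii})=1$, this corner is a tracial probability space, with state $\tau$ and unit $Q$.

\begin{proposition}\label{free}
In this corner $X$ and $Y$ are free, with laws $\mu$ and $\eta_n$.
\end{proposition}

\begin{proof}
For $r\geq1$ we have $Y^r=\xi c^{r-1}\xi^*$, so Lemma \ref{symmetry} gives
$$\tau(X^rd_{ii})=\frac1{2sn}\sum_\gamma t(\gamma)^r=\frac{m_r(\mu)}n,\qquad\tau(Y^rd_{ii})=h(q_{ii}c^{r-1}q_{ii})=\frac{m_r(\eta_n)}n.$$
Summing over $i$, we obtain the two laws.

We also have $\tau(Qd_{ii})=1/n$, and $Qd_{ij}=0$ for $j\neq i$. So if $Z$ is a polynomial in $X$, or a polynomial in $Y$, with constant term a multiple of $Q$, then
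$$\tau(Zd_{ij})=\delta_{ij}\,\frac{\tau(Z)}n.$$
Thus the centered polynomials in $X$ belong to $R_2^\circ$, and the centered polynomials in $Y$ belong to $R_1^\circ$. By Theorem \ref{amalgam} their alternating products have trace $0$, which is the definition of freeness.
\end{proof}

The main result follows at once.

\begin{theorem}\label{main}
For $s\geq5$ and $n\geq2$ we have $law(\chi)=\mu\boxtimes\eta_n$. For $n\geq4$ we have
$$law(\chi/2)=\pi_{\underline\varepsilon/2}.$$
\end{theorem}

\begin{proof}
Since $h$ is a trace, for $r\geq1$ we have
$$h(\chi^r)=h\big((\xi^*X\xi)^r\big)=\tau\big((X\xi\xi^*)^r\big)=\tau\big((XY)^r\big).$$
Together with Proposition \ref{free}, this proves the first assertion.

For $n\geq4$ the free cumulants of $Y$ all equal $1$, by (B). So \eqref{product} becomes $h(\chi^r)=\sum_{\pi\in NC(r)}m_\pi(\mu)$, which says that $\kappa_r(\chi)=m_r(\mu)$. Therefore
$$\kappa_r(\chi/2)=\frac1{2s}\sum_{\zeta^s=1}\left(\frac{\zeta+\bar\zeta}2\right)^r=\frac12\int x^r\,d\underline\varepsilon(x).$$
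By (D), these are the free cumulants of $\pi_{\underline\varepsilon/2}$.
\end{proof}

\section{Special cases}

It remains to compare, for $n=2,3$, the true law $\mu\boxtimes\eta_n$ of $\chi$ with the one stated in \cite{bsk}. By the computation just made, the latter is $\mu\boxtimes\pi_1$.

\begin{proposition}
Let $n\in\{2,3\}$ and $r=2n-1$. Then
$$h(\chi^{2r})=m_{2r}(\mu\boxtimes\pi_1)-2.$$
In particular $law(\chi/2)\neq\pi_{\underline\varepsilon/2}$.
\end{proposition}

\begin{proof}
The moments of $\pi_1$ begin with $1,2,5,14,42$, those of $\eta_2$ with $1,2,4$, and those of $\eta_3$ with $1,2,5,14,41$. So $\eta_n$ and $\pi_1$ have the same moments of order less than $r$, and $m_r(\eta_n)=m_r(\pi_1)-1$. By \eqref{product},
$$m_{2r}(\mu\boxtimes\pi_1)-h(\chi^{2r})=\sum_{\pi\in NC(2r)}\kappa_\pi(\mu)\big(m_{Kr(\pi)}(\pi_1)-m_{Kr(\pi)}(\eta_n)\big).$$

We have $\kappa_1(\mu)=0$ and $\kappa_2(\mu)=1$. So a nonzero term requires that $\pi$ have no singletons, and that $Kr(\pi)$ have a block of size $b\geq r$. Place the $2r$ points on a circle. Such a block cuts them into $b$ nonempty arcs, each a union of blocks of $\pi$, hence of size at least $2$. This forces $b=r$, and $\pi$ is either $\{1,2\}\{3,4\}\cdots\{2r-1,2r\}$ or its rotation by one step. In both cases the other blocks of $Kr(\pi)$ are singletons, and the term equals $1$.
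\end{proof}

For instance, at $s=5$ we have $m_2(\mu)=1$, $m_3(\mu)=0$, $m_4(\mu)=3$ and $m_6(\mu)=10$. So $m_6(\mu\boxtimes\pi_1)=10+6\cdot3+5=33$, while $h(\chi^6)=31$ for $n=2$. As an independent check, the method of \cite[Theorem 4.1]{bbi} gives the law $\frac12\delta_0+\frac12\mu^{\boxplus2}$ at $n=2$, and its sixth moment is $31$.

The step of \cite{bsk} which fails for these values of $n$ is the linear independence asserted in Theorem 3.5 there. To see this at $n=2$, let $(e_x)_{x\in S}$ be the basis of $span(S)$, and set $\omega_i=e_{g_i}\otimes e_{g_i^{-1}}+e_{g_i^{-1}}\otimes e_{g_i}$. Three indices in $\{1,2\}$ cannot be distinct, so
$$\sum_{i,j,k}(1-\delta_{ij}-\delta_{jk}-\delta_{ik}+2\delta_{ij}\delta_{jk})\,\omega_i\otimes\omega_j\otimes\omega_k=0.$$
The five terms are sums of diagram vectors, lying over five different noncrossing partitions of six points. This is a nontrivial linear relation between the diagrams.

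\section{Concluding remarks}

The hypothesis $s\geq5$ was needed only in Lemma \ref{form}, and only in the form $s\nmid4$. Our proof therefore also covers $s=3$, a case noted in \cite{bsk}. At $s=4$ the lemma fails; the quantum group for that case is determined in \cite{man}.

The proof accounts separately for the two ingredients of the formula. The measure $\underline\varepsilon/2$ is the contribution of the rotations to the law of half the character of the dihedral group, the reflections contributing $0$. The compound free Poisson law comes from the fact that $\eta_n=\pi_1$, and this holds exactly when $n\geq4$.

\end{document}
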